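\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\udim}{\overline{\dim}_H\,}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}

\title[A short proof of lower bounds on Bourgain's constant]{A short proof of lower bounds\\ on Bourgain's constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bourgain's constant $b_n$ is the amount by which the Hausdorff dimension of harmonic measure in $\RR^n$ must fall short of $n$. Badger and Genschaw (2024) proved that $b_n\geq c\,n^{-2n(n-1)}/\ln(n)$ for all $n\geq 3$ and gave numerical bounds on $b_3$ and $b_4$. We give a short proof that
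\[ b_n\geq 7^{-n}, \]
which implies all of these estimates. The proof starts from an identity used by Colbrook and Sadeghi (2026). Its tools are integration by parts and the weak type inequality for the Hardy--Littlewood maximal function.
\end{abstract}

\maketitle

\section{Introduction}

However large the boundary of a domain $\Omega\subsetneq\RR^n$ may be, Brownian motion leaves $\Omega$ through a set of dimension less than $n$. The relevant quantity is the \emph{upper Hausdorff dimension} of the harmonic measure $\omega$ of $\Omega$,
\[ \udim\omega=\inf\{\dim_H E: E\subset\RR^n\text{ Borel},\ \omega(\RR^n\setminus E)=0\}, \]
and \emph{Bourgain's constant} is $b_n=n-\sup_\Omega\udim\omega$. In the plane, $b_2=1$ by the theorem of Jones and Wolff \cite{JW}. In higher dimensions, Bourgain \cite{Bourgain} showed that $b_n>0$, and the examples of Wolff \cite{Wolff} show that $b_n<1$.

Badger and Genschaw \cite[Theorems 1.1 and 1.2]{BG} made Bourgain's argument quantitative and found an absolute constant $c>0$ such that
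\begin{equation}\label{e:BG}
b_n\geq \frac{c\,n^{-2n(n-1)}}{\ln(n)}\quad(n\geq 3),\qquad b_3\geq 10^{-15},\qquad b_4\geq 2\times 10^{-26}.
\end{equation}
Their proof uses net contents, a hitting estimate iterated through nested rectangles, a dichotomy on $m$-adic cubes, and a choice of four parameters. Albert, Badger, and Genschaw \cite{ABG} refined the method to reach $b_n\geq (n-1)^{-(2n+6.12\sqrt n)}$. By different means, Colbrook and Sadeghi \cite{CS} and Badger and Jain \cite{BJ} have now shown that $b_n>1-e^{-2}$. The shortest earlier route to \eqref{e:BG} that we know is the proof of $b_n\geq 2/3$ in \cite[\S\S2--3]{CS}. The goal of this note is a simpler proof of \eqref{e:BG}; we do not improve the bounds in \cite{CS,BJ}.

\begin{theorem}\label{main}
For all $n\geq 3$, we have $\displaystyle b_n\geq \frac{2}{1+6n3^n}\geq 7^{-n}$.
\end{theorem}

Since $7<n^2$ and $\ln(n)>1$ for $n\geq 3$, the following is immediate.

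\begin{corollary}
The estimates \eqref{e:BG} hold with $c=1$. Moreover, $b_3\geq 2/487>0.004$ and $b_4\geq 2/1945>0.001$.
\end{corollary}

The idea is to estimate one integral in two ways. Suppose that $\omega$ has dimension greater than $n-\rho$, and let $v$ be the Green function, mollified at scale $r$. Near typical boundary points, $v\lesssim r^{2-\rho}$ and $\Delta v\lesssim r^{-\rho}$. By the first bound and integration by parts, $\int|\nabla v|^2/v$ is at least $(2-\rho)\ln(1/r)$ per unit of harmonic measure. On the other hand, positivity of $v$ forces $|\nabla v|^2/v$ to be dominated by the maximal function of $\Delta v$. By the second bound and the weak type inequality, the same integral is at most a constant times $\rho\ln(1/r)$. Thus $\rho$ cannot be small.

This integral, its lower bound, and the way it is localized are due to Colbrook and Sadeghi \cite[Lemma 2.2]{CS}. The harder half of their proof is the upper bound \cite[Lemma 3.1]{CS}. Having passed to an equilibrium measure and run the heat flow, they compare the integral with an entropy by sliding paraboloids, applying a weighted area formula, expanding the Jacobian, and integrating over the openings of the paraboloids. Our contribution is to replace all of these steps by the maximal function argument. The pointwise inequality that it uses (Lemma \ref{l:gradient}) is a variant of the classical bound $(f')^2\leq 2f\sup|f''|$ for $f\geq 0$. Pointwise inequalities of this kind are well known \cite{MK,MS}, and we prove the one we need.

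In \S\ref{sec:gmt}, we record two standard consequences of covering lemmas. In \S\ref{sec:estimates}, we prove the pointwise inequality and the decay of the Green function. Theorem \ref{main} is proved in \S\ref{sec:main}. In \S\ref{sec:coda}, which is not needed for the theorem, we discuss the dependence on $n$.

\section{Maximal functions and Hausdorff dimension}\label{sec:gmt}

We write $B(X,t)$ for an open ball, $|E|$ for the volume of $E$, and $\fint$ for an average. The maximal function $Mg(X)=\sup_{t>0}\fint_{B(X,t)}|g|$ satisfies the weak type inequality \cite[Theorem 7.4]{Rudin}
\begin{equation}\label{e:weak}
|\{Mg>\lambda\}|\leq 3^n\|g\|_1/\lambda\qquad\text{for all }g\in L^1(\RR^n)\text{ and }\lambda>0.
\end{equation}

\begin{lemma}\label{l:log}
If $g\in L^1(\RR^n)$ and $|g|\leq\Lambda$, where $\Lambda\geq 1$, then for every compact set $K$,
\[ \int_K Mg\leq |K|+3^n\|g\|_1\ln(\Lambda). \]
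\end{lemma}

\begin{proof}
Since $Mg\leq\Lambda$, the left side equals $\int_0^\Lambda|K\cap\{Mg>\lambda\}|\,d\lambda$. Bound the integrand by $|K|$ when $\lambda\leq 1$ and by \eqref{e:weak} when $\lambda>1$.
\end{proof}

\begin{lemma}\label{l:growth}
Let $\mu$ be a finite Borel measure on $\RR^n$ with $\udim\mu>s>0$. There exist a compact set $F\subset\spt\mu$ with $\mu(F)>0$ and a constant $k$ such that $\mu(B(X,t))\leq kt^s$ for all $X\in F$ and $t>0$.
\end{lemma}

\begin{proof}
For $k=1,2,\dots$, let $F_k$ be the closed set of points $X$ such that $\mu(B(X,t))\leq kt^s$ for all $t>0$. Put $E=\RR^n\setminus\bigcup_k F_k$. For each $k$, every point of $E$ is the center of a ball $B$ whose radius satisfies $t^s<\mu(B)/k$. By the $5r$-covering lemma \cite[Theorem 2.1]{Mattila}, $E$ is covered by balls with radii $5t_i$ such that $\sum_i t_i^s\leq\mu(\RR^n)/k$. Hence $\dim_H E\leq s$, so $E$ does not carry $\mu$, and $\mu(F_k)>0$ for some $k$. Intersect $F_k\cap\spt\mu$ with a large closed ball.
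\end{proof}

\section{Estimates from the mean value formula}\label{sec:estimates}

If $w$ is smooth, or finite and subharmonic, near $\overline{B(X,t)}$, then
\begin{equation}\label{e:mean}
\fint_{\partial B(X,t)}w=w(X)+\frac1n\int_0^t\frac{(\Delta w)(B(X,s))}{|B(X,s)|}\,s\,ds,
\end{equation}
where $\Delta w$ is read as a measure. This is the divergence theorem in the first case and Jensen's formula \cite[Chapter 3]{HK} in the second.

\begin{lemma}\label{l:gradient}
If $v$ is smooth and positive on $\RR^n$, then $|\nabla v|^2/v\leq 6n\,M(\Delta v)$ everywhere.
\end{lemma}

\begin{proof}
We work at the origin and may assume that $m=M(\Delta v)(0)$ is finite. Write $B_t=B(0,t)$ and $a(t)=\fint_{B_t}\nabla v=\fint_{B_1}(\nabla v)(tY)\,dY$. Differentiating and then integrating by parts twice,
\[ t\,a'(t)=\fint_{B_t}(Y\cdot\nabla)\nabla v\,dY=\fint_{B_t}\frac{t^2-|Y|^2}{2}\,\nabla\Delta v\,dY=\fint_{B_t}Y\,\Delta v\,dY. \]
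Hence $|a'(t)|\leq m$. By the divergence theorem, the positivity of $v$, and \eqref{e:mean},
\[ |\nabla v(0)|\leq|a(t)|+mt\leq\frac nt\fint_{\partial B_t}v+mt\leq\frac{n\,v(0)}{t}+\frac{3mt}{2}. \]
The infimum of the right side over $t>0$ is $\sqrt{6n\,v(0)\,m}$.
\end{proof}

From now on, fix $n\geq 3$, a domain $\Omega\subsetneq\RR^n$, and a pole $X_0\in\Omega$. Let $\omega$ be the harmonic measure with pole $X_0$, with any mass at infinity discarded. It is supported in $\partial\Omega$ and has mass at most $1$. The only other property that we need comes directly from Perron's construction \cite[Chapter 6]{AG}: if $h$ is continuous on $\RR^n$, tends to $0$ at infinity, and is superharmonic in $\Omega$, then
\begin{equation}\label{e:perron}
\int h\,d\omega\leq h(X_0),\quad\text{with equality if $h$ is harmonic in $\Omega$.}
\end{equation}
Let $\Gamma(Y)=c_n|Y|^{2-n}$ be the Newtonian kernel, normalized by $-\Delta\Gamma=\delta_0$, and define the Green function on all of $\RR^n$ by
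\[ u=\Gamma(\,\cdot-X_0)-\Gamma*\omega,\qquad\text{so that}\qquad\Delta u=\omega-\delta_{X_0}. \]
Taking $h=\min\{\Gamma(Y-\cdot\,),j\}$ in \eqref{e:perron} and letting $j\to\infty$, we see that
\begin{equation}\label{e:positive}
0\leq u(Y)\leq\Gamma(Y-X_0)\qquad\text{for all }Y\in\RR^n.
\end{equation}
It is classical that $u=0$ at $\omega$-a.e.~point. To avoid capacities, we prove the case that we need as in \cite[Proposition 2.1]{BJ}.

\begin{lemma}\label{l:decay}
Let $0<\rho<2$ and let $F\subset\partial\Omega$ be a compact subset of $\RR^n$ such that
\begin{equation}\label{e:growth}
\omega(B(X,t))\leq kt^{n-\rho}\qquad\text{for all }X\in F\text{ and }t>0.
\end{equation}
For $\omega$-a.e.~$X\in F$ and all $0<t<\dist(X_0,F)$, we have $\fint_{B(X,t)}u\leq C(n,k,\rho)\,t^{2-\rho}$.
\end{lemma}

\begin{proof}
Put $\nu=\omega|_F$. A ball that meets $F$ lies in a ball of twice the radius centered on $F$, so
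\begin{equation}\label{e:frostman}
\nu(B(Y,t))\leq k(2t)^{n-\rho}\qquad\text{for all }Y\in\RR^n\text{ and }t>0.
\end{equation}
Since $n-\rho>n-2$, the continuous functions $\min\{\Gamma,j\}*\nu$ converge uniformly to $h=\Gamma*\nu$. Thus $h$ is continuous. It also tends to $0$ at infinity and is harmonic in $\Omega$. By Tonelli's theorem and \eqref{e:perron}, $\int u\,d\nu=h(X_0)-\int h\,d\omega=0$. Hence $u(X)=0$ for $\nu$-a.e.~$X$. At such a point, \eqref{e:mean} and \eqref{e:growth} bound the averages of $u$ over the spheres $\partial B(X,s)$, $s\leq t$, by $C(n,k,\rho)\,t^{2-\rho}$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

Suppose that $\udim\omega>n-\rho$, where $0<\rho<2$. We will show that
\begin{equation}\label{e:goal}
2-\rho\leq 6n3^n\rho.
\end{equation}
By Lemma \ref{l:growth}, there is a compact set $F\subset\partial\Omega$ with $\omega(F)>0$ that satisfies \eqref{e:growth}. Choose a bounded open set $U\supset F$ with $X_0\notin\overline U$, and a smooth function $0\leq\psi\leq 1$ that equals $1$ near $F$ and has compact support $K\subset U$. Let $\phi_r=r^{-n}\phi(\cdot/r)$, where $\phi$ is a smooth probability density supported in $B(0,1)$. Define
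\[ v=\phi_r*u+r^2>0\qquad\text{and}\qquad I=\int\psi\,\frac{|\nabla v|^2}{v}. \]
Below, $r>0$ is small and $C$ denotes constants that are independent of $r$. On $U$, we have $\Delta v=\phi_r*\omega$ and, by \eqref{e:positive}, $v\leq C$.

\smallskip
\emph{Lower bound.} Integrate the identity $|\nabla v|^2/v=\Delta(v\ln v-v)+\ln(1/v)\,\Delta v$ against $\psi$:
\[ I=\int(v\ln v-v)\,\Delta\psi+\int\left(\int\psi(Y)\ln\frac{1}{v(Y)}\,\phi_r(Y-X)\,dY\right)d\omega(X). \]
Since $0<v\leq C$ on $U$, the first term is at least $-C$, and so is the inner integral for every $X$. For $\omega$-a.e.~$X\in F$ and all $Y\in B(X,r)$, we have $\psi(Y)=1$ and, by Lemma \ref{l:decay},
\[ v(Y)\leq C\fint_{B(X,2r)}u+r^2\leq Cr^{2-\rho}. \]
Therefore,
\begin{equation}\label{e:lower}
I\geq(2-\rho)\,\omega(F)\ln(1/r)-C.
\end{equation}

\smallskip
\emph{Upper bound.} On all of $\RR^n$, we have $|\Delta v|\leq g_1+g_2+g_3$, where
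\[ g_1=\phi_r*(\omega|_F),\qquad g_2=\phi_r*(\omega|_{U\setminus F}),\qquad g_3=\phi_r*(\omega|_{\RR^n\setminus U}+\delta_{X_0}). \]
The function $g_1$ has integral $\omega(F)$ and is at most $Cr^{-\rho}$ by \eqref{e:frostman}. The function $g_2$ has integral $\omega(U\setminus F)$ and is at most $Cr^{-n}$. The function $g_3$ has integral at most $2$ and vanishes within a fixed distance of $K$, so $Mg_3\leq C$ on $K$. By Lemmas \ref{l:gradient} and \ref{l:log},
\begin{equation}\label{e:upper}
I\leq 6n\sum_{i=1}^3\int_K Mg_i\leq 6n3^n\big(\rho\,\omega(F)+n\,\omega(U\setminus F)\big)\ln(1/r)+C.
\end{equation}

\smallskip
\emph{Conclusion.} Compare \eqref{e:lower} with \eqref{e:upper}, divide by $\ln(1/r)$, and let $r\to 0$. Then shrink $U$ to $F$, so that $\omega(U\setminus F)\to 0$. Since $\omega(F)>0$, this proves \eqref{e:goal}. As $\Omega$ and $\rho$ were arbitrary subject to $\udim\omega>n-\rho$, we obtain $b_n\geq 2/(1+6n3^n)$. Finally, $1+6n3^n\leq 2\cdot 7^n$ holds for $n=3$, and the left side grows by a factor of at most $4$ from each $n\geq 3$ to the next. \qed

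\section{Coda}\label{sec:coda}

The proof gives $b_n\geq 2/(1+6nA)$ whenever \eqref{e:weak} holds with $A$ in place of $3^n$. Stein and Str\"omberg \cite{SS} showed that $A$ may be taken to be an absolute constant times $n$. The same argument therefore yields $b_n\geq c/n^2$.

The splitting in \S\ref{sec:main} also shortens the proof of the bound $b_n\geq 2/3$ in \cite{CS}, because only the first step of their paraboloid argument is then needed. We recall that step. For $0\leq g\in C_c^\infty(\RR^n)$, put $w=-\Gamma*g$ and let $\Theta g(X)$ be the least $\lambda\geq 0$ such that
\[ w(X+H)\leq w(X)+\nabla w(X)\cdot H+\tfrac12\lambda|H|^2\qquad\text{for all }H\in\RR^n. \]
Fix $\lambda>0$, and set $S=\{\Theta g\leq\lambda\}$ and $T(X)=X-\nabla w(X)/\lambda$. For every $P\in\RR^n$, the function $w-\frac12\lambda|\cdot-P|^2$ attains its maximum at some $X\in S$ with $T(X)=P$. Hence $T(S\cap B_R)\supset B_{R-\epsilon_R}$, where $\epsilon_R=\sup_{|X|\geq R}|\nabla w(X)|/\lambda$. On $S$, the matrix $DT$ is positive semidefinite with trace $n-g/\lambda\leq n$, so $0\leq\det DT\leq 1$. By the area formula, $|B_R\setminus S|\leq\epsilon_R\,\mathcal H^{n-1}(\partial B_R)$. Since $|\nabla\Gamma|=1/\mathcal H^{n-1}(\partial B_R)$ on $\partial B_R$, letting $R\to\infty$ gives
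\begin{equation}\label{e:abp}
|\{\Theta g>\lambda\}|\leq\|g\|_1/\lambda.
\end{equation}

Now return to \S\ref{sec:main}. Within a fixed distance $d>0$ of $K$, the second derivatives of $v+\Gamma*(g_1+g_2)$ are bounded independently of $r$. So, for $X\in K$ and $|H|\leq d$,
\[ 0<v(X+H)\leq v(X)+\nabla v(X)\cdot H+\tfrac12\big(\Theta g_1(X)+\Theta g_2(X)+C\big)|H|^2. \]
It follows that $|\nabla v|^2/v\leq 2\Theta g_1+2\Theta g_2+C$ on $K$. Indeed, this is trivial where $|\nabla v|\leq 2v/d$, and elsewhere we may take $H=-2v\nabla v/|\nabla v|^2$. Next, the bound $|D^2(\Gamma*\phi_r)(Y)|\leq C(r+|Y|)^{-n}$ gives $\Theta g_2\leq Cr^{-n}$ and, with \eqref{e:frostman}, $\Theta g_1\leq Cr^{-\rho}$. Integrating \eqref{e:abp} as in Lemma \ref{l:log}, we obtain the final bound in \eqref{e:upper} with $2$ in place of $6n3^n$. Thus $2-\rho\leq 2\rho$, and $b_n\geq 2/3$.

\end{document}
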